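\documentclass[oneside,english,11pt]{amsart}

\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\rm C}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\NTP}{${\rm NTP}_2$}

\title[NIP and ${\rm NTP}_2$ division rings: a short proof]{A short proof that NIP and ${\rm NTP}_2$ division rings of prime characteristic are centrally finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
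\subjclass[2020]{12E15, 16K40, 03C45, 03C60}
\keywords{Division ring, inner derivation, independence property, tree property of the second kind}

\begin{document}

\begin{abstract}
Using two elementary lemmas on inner derivations and Jacobson's theorem on algebras of bounded degree, we give a short proof of Milliet's theorem that NIP, and more generally \NTP{}, division rings of characteristic $p$ are finite dimensional over their centres. The forbidden configurations are written down explicitly, with no use of Artin-Schreier extensions, chain conditions or Zariski dimension. The proof bounds the dimension in terms of a single existential formula.
\end{abstract}

\maketitle

\section{Introduction}

Tameness in the sense of model theory tends to keep a division ring close to its centre. Infinite fields are algebraically closed if they are $\omega$-stable, by Macintyre \cite{Macintyre}, or just superstable, by Cherlin and Shelah \cite{CS}. Division rings are commutative if they are superstable, by Cherlin \cite{Cherlin}, or just supersimple, by Pillay, Scanlon and Wagner \cite{PSW}. For the wider class of superrosy division rings, which contains the real quaternions, Hempel and Palac\'in \cite[Theorem 2.9]{HP} obtained \emph{central finiteness}, that is, finite dimension over the centre.

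In prime characteristic $p$, no rank is needed. Milliet established central finiteness for stable and for simple division rings \cite[Theorems 2.1 and 3.5]{Milliet2011}, and Hempel and Palac\'in for rosy ones \cite[Proposition 3.2]{HP}. Stable ones are even commutative, now that Conant, Freitag, Terry and Ye \cite[Theorem 1.1]{CFTY} have shown infinite stable fields of characteristic $p$ to be separably closed. Milliet went on to exhibit noncommutative NIP division rings of characteristic $p$ \cite[Theorem 2.1]{Milliet2019}, and to extend central finiteness to all NIP and all \NTP{} division rings of characteristic $p$ \cite[Theorems 6.1 and 7.4]{Milliet2019}. These last two theorems are the ones we prove again (Theorems~\ref{T:NIP} and~\ref{T:NTP}).

The argument in \cite{Milliet2019} has two halves. One shows that a suitable inner derivation is onto, by means of a chain condition and a Zariski dimension theory for linear difference equations over a division ring. The other rules out the \emph{metro equation} $xy-yx=1$, by means of the theorems on Artin-Schreier extensions of Kaplan, Scanlon and Wagner \cite[Theorem 4.3]{KSW} and of Chernikov, Kaplan and Simon \cite[Theorem 3.1]{CKS}. Here the first half is replaced by the inversion of one matrix (Lemma~\ref{L:congruences}). The second half is not needed: if the derivation $z\mapsto az-za$ is onto, we restrict it to the centraliser of $a^{p^n}$, where it is nilpotent, and invert the matrix there instead (Lemma~\ref{L:centraliser}).

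Several of the ingredients have earlier sources. Looking at multiplicative translates of the image of an additive map is the method of \cite{KSW}, \cite{CKS} and \cite{Milliet2019}, and our two formulas are analogues of those that Boissonneau \cite[Theorem 1.1]{Boissonneau} extracted from \cite{KSW} and \cite{CKS} for fields. The uniform definability of iterates in characteristic $p$, which underlies Lemma~\ref{L:centraliser}, is exploited in \cite{Milliet2011} and in \cite[Proposition 3.2]{HP}. The matrix in Lemma~\ref{L:congruences} plays a role similar to that of the Moore matrix in Bays' appendix to \cite{CH}, and its invertibility comes from a classical shortest relation argument, in the style of Artin and Whaples \cite{AW}.

Let us fix the terminology. For $n\geqslant 1$, a formula $\varphi(x,\bar y)$ has the \emph{$n$-independence property} in a structure $M$ if one can find elements $c_1,\dots,c_n$ of $M$ and, for each $J\subset\{1,\dots,n\}$, a tuple $\bar b_J$ such that $\varphi(c_i,\bar b_J)$ holds exactly when $i\in J$.

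\begin{definition}[Shelah]
A structure is \emph{NIP} if none of its formulas has the $n$-independence property for all $n$.
\end{definition}

Given a division ring $D$, we write $\Z(D)$ for its centre and $\C(b)$ for the centraliser of $b\in D$, a division subring. We say that $a$ has \emph{degree at least $n$ in $D$} if $1,a,\dots,a^{n-1}$ are linearly independent over $\Z(D)$; this includes the case of a transcendental $a$. Apart from linear algebra and basic field theory, we rely only on the following classical result.

\begin{fact}[Jacobson {\cite[Theorem 7]{Jacobson}}]\label{F:J}
If every element of a division ring $D$ is algebraic of degree at most $d$ over $\Z(D)$, then $[D:\Z(D)]$ is finite, and at most $d^2$.
\end{fact}

The bound follows from the finiteness, since a division ring of dimension $m^2$ over its centre has a separable maximal subfield, hence an element of degree $m$ (see \cite[\S15]{Lam}).

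\section{Preliminaries on division rings of prime characteristic}

For an element $a$ of a division ring $E$, let $\delta_a(z)=az-za$, and let $[a,E]$ be the additive subgroup $\delta_a(E)$. The map $\delta_a$ is the difference of the left and right multiplications by $a$, and these commute. So in characteristic $p$,
\begin{equation}\label{E:power}
\delta_a^{\,q}=\delta_{a^q}\quad\text{whenever $q$ is a power of $p$.}
\end{equation}

\begin{lemma}\label{L:centraliser}
Let $D$ be a division ring of characteristic $p$, and let $a$ have degree at least $n$ in $D$. There is a centraliser $E=\C(b)$ containing $a$ such that $a$ has degree at least $n$ in $E$ and $[a,E]\neq E$.
\end{lemma}

\begin{proof}
If $\delta_a\colon D\to D$ is not onto, take $b=1$. If it is onto, put $q=p^n$ and $b=a^q$. By \eqref{E:power}, $E=\C(b)$ is the kernel of $\delta_a^{\,q}$. Thus $\delta_a$ is nilpotent on $E$, and $[a,E]\neq E$.

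As $a^q\in\Z(E)$, the element $a$ is purely inseparable over $\Z(E)$. So its degree $r$ over $\Z(E)$ is a power of $p$, and $a^r\in\Z(E)$. By \eqref{E:power}, $\delta_a^{\,r}$ vanishes on $E$. Since $\delta_a$ is onto $D$, there is $y\in D$ with $\delta_a^{\,q-1}(y)=1$, and $y$ lies in $E$ because $\delta_a(1)=0$. Hence $r\geqslant q\geqslant n$.
\end{proof}

\section{Linear preliminaries on inner derivations}

The next lemma holds in every characteristic.

\begin{lemma}\label{L:congruences}
Let $a$ have degree at least $n$ in a division ring $E$. There are $c_1,\dots,c_n\in E$ such that, for all $d_1,\dots,d_n\in E$, some $x\in E$ satisfies
\[c_ix\equiv d_i \pmod{[a,E]}\qquad\text{for } i=1,\dots,n.\]
\end{lemma}

\begin{proof}
We first check that the rows $(c,ac,\dots,a^{n-1}c)$, for $c\in E$, span the left vector space $E^n$. If they do not, a nonzero linear form vanishes on all of them, so there is a nonzero tuple $(u_0,\dots,u_{n-1})$ in $E$ with
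\[\sum_{k<n}a^kc\,u_k=0\quad\text{for all }c\in E.\]
Choose such a tuple with as few nonzero coordinates as possible, and multiply it on the right so that one coordinate is $1$. For all $c,t\in E$,
\[\sum_{k<n}a^kc\,(tu_k-u_kt)=\sum_{k<n}a^k(ct)u_k-\Big(\sum_{k<n}a^kc\,u_k\Big)t=0.\]
The tuple $(tu_k-u_kt)_{k<n}$ has fewer nonzero coordinates, so it is zero. Thus every $u_k$ is central, and taking $c=1$ contradicts the assumption on $a$.

Now choose $c_1,\dots,c_n$ whose rows form a basis. The square matrix $(a^kc_i)_{i,k}$ is invertible, so given $d_1,\dots,d_n$, there are $v_0,\dots,v_{n-1}\in E$ with $\sum_ka^kc_iv_k=d_i$ for every $i$. Put $x=\sum_kv_ka^k$. Modulo $[a,E]$, every $z\in E$ satisfies $za\equiv az$, hence $za^k\equiv a^kz$ by iteration. Therefore
\[c_ix=\sum_{k<n}(c_iv_k)a^k\equiv\sum_{k<n}a^k(c_iv_k)=d_i.\qedhere\]
\end{proof}

\section{The NIP case}

Membership in $[a,\C(b)]$ is expressed by an existential formula of the language of rings:
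\[w\in[a,\C(b)]\iff\exists z\,(bz=zb\ \wedge\ w=az-za).\]
Let $\varphi(x;y_1,y_2,y_3)$ be the formula $xy_3\in[y_1,\C(y_2)]$.

\begin{theorem}\label{T:NIP}
Let $D$ be a division ring of characteristic $p$. If $\varphi$ does not have the $n$-independence property in $D$, then $[D:\Z(D)]<n^2$. In particular, if $D$ is NIP, then it is centrally finite.
\end{theorem}

\begin{proof}
Suppose $[D:\Z(D)]\geqslant n^2$. By Fact~\ref{F:J}, some $a$ has degree at least $n$ in $D$. Take $E=\C(b)$ and $e\in E\setminus[a,E]$ by Lemma~\ref{L:centraliser}, and $c_1,\dots,c_n\in E$ by Lemma~\ref{L:congruences}. For each $J\subset\{1,\dots,n\}$, there is $x_J\in E$ such that $c_ix_J$ is congruent modulo $[a,E]$ to $0$ if $i\in J$, and to $e$ otherwise. Then $\varphi(c_i;a,b,x_J)$ holds exactly when $i\in J$.
\end{proof}

\section{The \texorpdfstring{${\rm NTP}_2$}{NTP2} case}

A formula $\psi(x,\bar y)$ has the \emph{$n$-tree property$_2$} in a structure if there is an $n\times n$ array of tuples $\bar b_{i,j}$ such that the formulas $\psi(x,\bar b_{i,j})$ in any one row are pairwise inconsistent, while any choice of one formula from each row is consistent.

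\begin{definition}[Shelah]
A structure is \NTP{} if none of its formulas has the $n$-tree property$_2$ for all $n$.
\end{definition}

By compactness, this agrees with the usual definition by infinite arrays. The class contains all NIP structures and all simple ones. Let $\psi(x;y_1,y_2,y_3,y_4)$ be the formula $y_3x-y_4\in[y_1,\C(y_2)]$.

\begin{theorem}\label{T:NTP}
Let $D$ be a division ring of characteristic $p$. If $\psi$ does not have the $n$-tree property$_2$ in $D$, then $[D:\Z(D)]<n^2$. In particular, if $D$ is \NTP{}, then it is centrally finite.
\end{theorem}

\begin{proof}
Suppose $[D:\Z(D)]\geqslant n^2$. As before, Fact~\ref{F:J} gives $a$ of degree at least $n$, Lemma~\ref{L:centraliser} gives $E=\C(b)$ and $e\in E\setminus[a,E]$, and Lemma~\ref{L:congruences} gives $c_1,\dots,c_n\in E$. Consider the array of formulas $\psi(x;a,b,c_i,a^je)$, that is,
\[c_ix-a^je\in[a,E]\qquad(1\leqslant i\leqslant n,\quad 0\leqslant j<n).\]
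Any choice of one formula for each $i$ is consistent, by Lemma~\ref{L:congruences}. If two formulas in the same row had a common solution, subtracting would give $ue=az-za$ for some $z\in E$, where $u=a^j-a^k$ with $j<k<n$. The element $u\in E$ commutes with $a$, and is nonzero since $a$ has degree at least $n$. So $e=a(u^{-1}z)-(u^{-1}z)a$ would lie in $[a,E]$, which is false. Hence $\psi$ has the $n$-tree property$_2$.
\end{proof}

\begin{remark}
In the March 2019 version of \cite{Milliet2019}, the \NTP{} case goes through Claim~1 in the proof of Lemma~7.3. There, the finiteness of the number of Artin-Schreier extensions of $F=\Z(\C(a^p-a))$ is applied to the fields $F(a^{p^i})$. As $a^{p^i}-a\in F$, these fields all equal $F(a)$, so that step seems to require a further argument. The proof above is independent of it.
\end{remark}

A finite dimensional algebra over a finite field is finite, and a centre of characteristic $0$ contains $\mathbf Q$. So we also recover \cite[Corollary 7.5]{Milliet2019}.

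\begin{corollary}
An \NTP{} division ring with finite centre is finite.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AW}
E.~Artin and G.~Whaples, \emph{The theory of simple rings}, Amer. J. Math. \textbf{65} (1943), 87--107.

\bibitem{Boissonneau}
B.~Boissonneau, \emph{Artin-Schreier extensions and combinatorial complexity in henselian valued fields}, arXiv:2108.12678.

\bibitem{Cherlin}
G.~Cherlin, \emph{Super stable division rings}, Logic Colloquium '77, North-Holland, 1978, 99--111.

\bibitem{CS}
G.~Cherlin and S.~Shelah, \emph{Superstable fields and groups}, Ann. Math. Logic \textbf{18} (1980), 227--270.

\bibitem{CH}
A.~Chernikov and N.~Hempel, \emph{On $n$-dependent groups and fields II}, with an appendix by M.~Bays, arXiv:1912.02385.

\bibitem{CKS}
A.~Chernikov, I.~Kaplan and P.~Simon, \emph{Groups and fields with ${\rm NTP}_2$}, Proc. Amer. Math. Soc. \textbf{143} (2015), 395--406.

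\bibitem{CFTY}
G.~Conant, J.~Freitag, C.~Terry and J.~Ye, \emph{Progress on the stable fields conjecture}, arXiv:2611.31356.

\bibitem{HP}
N.~Hempel and D.~Palac\'in, \emph{Division rings with ranks}, Proc. Amer. Math. Soc. \textbf{146} (2018), 803--817; arXiv:1605.04118.

\bibitem{Jacobson}
N.~Jacobson, \emph{Structure theory for algebraic algebras of bounded degree}, Ann. of Math. \textbf{46} (1945), 695--707.

\bibitem{KSW}
I.~Kaplan, T.~Scanlon and F.~O.~Wagner, \emph{Artin-Schreier extensions in NIP and simple fields}, Israel J. Math. \textbf{185} (2011), 141--153.

\bibitem{Lam}
T.~Y.~Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Mathematics 131, Springer, 1991.

\bibitem{Macintyre}
A.~Macintyre, \emph{On $\omega_1$-categorical theories of fields}, Fund. Math. \textbf{71} (1971), 1--25.

\bibitem{Milliet2011}
C.~Milliet, \emph{Stable division rings}, J. Symbolic Logic \textbf{76} (2011), 348--352.

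\bibitem{Milliet2019}
C.~Milliet, \emph{NIP, and ${\rm NTP}_2$ division rings of prime characteristic}, arXiv:1903.00442 (March 2019).

\bibitem{PSW}
A.~Pillay, T.~Scanlon and F.~O.~Wagner, \emph{Supersimple fields and division rings}, Math. Res. Lett. \textbf{5} (1998), 473--483.

\end{thebibliography}

\end{document}
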